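\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks[4]
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathcal{T}}
\newcommand\E{\mathcal{E}}
\newcommand\A{\mathcal{A}}
\newcommand\Per{\mathcal{P}}
\newcommand\Vol{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{On the Hessian Caffarelli-Kohn-Nirenberg Inequality\\ and Its Symmetry Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Hessian Hardy-Sobolev inequality of He and Ke to a two-parameter family of Caffarelli-Kohn-Nirenberg type, in which the Hessian integral also carries a power weight. For every $2\le k<n/2$, we find all parameters for which the inequality holds, and all parameters for which its best constant is the radial one. The second result is the $k$-Hessian counterpart of the symmetry threshold of Felli-Schneider and Dolbeault-Esteban-Loss.
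\end{abstract}

\section{Introduction}
Let $\sigma_k(X)$ be the $k$-th elementary symmetric function of the eigenvalues of a matrix $X$, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G\aa rding cone. A function $u$ is $k$-admissible if $D^2u\in\overline\Gamma_k$. For $n>2k$, Wang \cite{Wang} proved that the Hessian integral $\int(-u)\sigma_k(D^2u)\,dx$ of such a function with zero boundary values controls its $L^{k^\star}$ norm, where $k^\star=n(k+1)/(n-2k)$. He and Ke \cite[Theorem 1.1]{HK} extended this to
\begin{equation}\label{HK}
\|u\|_{L^p(\Omega;|x|^{2sk})}\le C\Big(\int_\Omega(-u)\sigma_k(D^2u)\,dx\Big)^{\frac1{k+1}},\quad p=\frac{(k+1)(n+2sk)}{n-2k},\quad -1\le s\le0,
\end{equation}
on $(k-1)$-convex domains, and showed that radial functions determine the best constant. Verbitsky \cite{Ver} treated general measures on the left-hand side, without sharp constants. For $s=0$, Dai, Fu, Gui and Qin \cite{DFGQ} classified the entire solutions of the Euler equation. In all these works the Hessian integral is unweighted.

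For $k=1$, \eqref{HK} is one segment in the two-parameter family of Caffarelli, Kohn and Nirenberg \cite{CKN}, where both sides are weighted. In that family extremals need not be radial \cite{CW}. Felli and Schneider \cite{FS} found the curve on which the radial extremals lose stability, and Dolbeault, Esteban and Loss \cite{DEL} proved symmetry up to this curve. Fan, Li and Zhang \cite{FLZ} recently did the same for $L^p$ norms of the gradient. We obtain the corresponding family and its threshold for the $k$-Hessian.

Write $r=|x|$ and $\hat x=x/r$. For $\alpha>2k-n$ put
\[
\kappa=1+\frac\alpha{n-k}>0,\qquad \nu=\frac{n+\alpha-2k}k>0,\qquad g=I+(\kappa-1)\,\hat x\otimes\hat x .
\]
The operator $r^\alpha\sigma_k(D^2u)$ is not of divergence form, but a tangential correction makes it so:
\begin{equation}\label{S}
S_{k,\alpha}[u]=r^\alpha\Big(\sigma_k(D^2u)+\frac\alpha{n-k}\,\sigma_k(D^2u|_{x^\perp})\Big)=\kappa\, r^\alpha\sigma_k(g^{-1}D^2u).
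\end{equation}
This is the $k$-Hessian operator of the Hessian metric $D^2\psi=r^{\kappa-1}g$, where $\psi=r^{1+\kappa}/(1+\kappa)$. More precisely, it is the coefficient of $s^k$ in $\det(sD^2u+D^2\psi)$.

We call $u$ \emph{admissible} if $g^{-1/2}D^2u\,g^{-1/2}\in\overline\Gamma_k$, and \emph{strictly admissible} if this matrix lies in $\Gamma_k$. This is the ellipticity condition for \eqref{S}. It depends on $\alpha$, and convex functions always satisfy it. For an open set $\Omega\subset\R^n$, let $\Phi_0^{k,\alpha}(\Omega)$ consist of the nonpositive admissible $u\in C(\Omega)\cap C^2(\Omega\setminus\{0\})$ such that $\{u\le-\delta\}$ is compact for every $\delta>0$. If $0\in\Omega$, we also require $r|Du|+r^2|D^2u|$ to be bounded near $0$. Set
\[
I_{k,\alpha}(u)=\int_\Omega(-u)S_{k,\alpha}[u]\,dx .
\]
For $\gamma>-n$, let $C(\alpha,\gamma)\in(0,\infty]$ be the least constant such that
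\begin{equation}\label{main}
\Big(\int_\Omega|x|^\gamma|u|^p\,dx\Big)^{\frac1p}\le C(\alpha,\gamma)\,I_{k,\alpha}(u)^{\frac1{k+1}},\qquad p=\frac{(k+1)(n+\gamma)}{n+\alpha-2k},
\end{equation}
for all $\Omega$ and all $u\in\Phi_0^{k,\alpha}(\Omega)$. Scaling forces this value of $p$. Let $C_{\rm rad}(\alpha,\gamma)$ be the least constant for radial functions on $\R^n$.

\begin{thm}[Hessian Caffarelli-Kohn-Nirenberg inequality]\label{thm}
Let $2\le k<n/2$, $\alpha>2k-n$ and $\gamma>-n$.
\begin{enumerate}
\item[\rm(i)] $C(\alpha,\gamma)<\infty$ if and only if $k+1\le p\le k^\star$, that is, $\alpha-2k\le\gamma\le\frac{n\alpha}{n-2k}$.
\item[\rm(ii)] In this range, $C(\alpha,\gamma)=C_{\rm rad}(\alpha,\gamma)$ if and only if $\gamma\le\alpha$. In particular, the two constants always agree when $\alpha\le0$.
\item[\rm(iii)] Suppose that $\gamma\le\alpha$. If $k+1<p\le k^\star$, equality holds in \eqref{main} for $\Omega=\R^n$ and
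\begin{equation}\label{U}
U(x)=-(1+|x|^\beta)^{-\nu/\beta},\qquad \beta=2+\frac{\gamma-\alpha}k .
\end{equation}
If $p=k+1$, then $C(\alpha,\gamma)^{-(k+1)}=\frac1k\binom{n-1}{k-1}\big(\frac{n+\alpha-2k}{k+1}\big)^{k+1}$.
\end{enumerate}
\end{thm}

The inequality \eqref{HK} is the case $\alpha=0$, $\gamma=2sk$; it is not used in the proof. For $k=1$, the substitution $r\mapsto r^{\sqrt\kappa}$ turns \eqref{main} into the classical Caffarelli-Kohn-Nirenberg inequality, and the half-line $\gamma=\alpha>0$ into the Felli-Schneider curve. We do not prove uniqueness of the extremals, and we do not compute the best constant for $\gamma>\alpha$.

The proofs in \cite{Wang,HK} rest on moving planes, which does not apply to \eqref{S}. We start instead from the observation of Trudinger and Wang \cite{TW} that $k$-admissible functions are subsolutions of a $q$-Laplace equation. For $\alpha\ge0$ we construct a Finsler operator with the same property, and prove an isoperimetric inequality for its norm. The link between two-weight isoperimetry and first order Caffarelli-Kohn-Nirenberg inequalities is used in \cite{ABCMP,FLZ}. Our norm is smaller than the Riemannian norm that corresponds to the threshold in \cite{FLZ}, so a separate argument is needed. It studies the generating curve of a symmetrized minimizer, a strategy taken from \cite{Cha,BBCLT}. The remaining parameters are reached by differentiating in $\alpha$ along a power change of the radius. Such changes of variable are classical for first order inequalities \cite{Hor}. Here they do not preserve admissibility, and the sign of the derivative comes from two integral identities.

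Section 2 reduces \eqref{main} to a dual estimate. Section 3 contains the Finsler operator and the isoperimetric inequality. The dual estimate is proved for $\alpha\ge0$, $\gamma\le\alpha$ in Section 4, and in general in Section 5. Section 6 gives the negative results and completes the proof of Theorem \ref{thm}.

\section{Preliminaries}
Throughout, $2\le k<n/2$. We abbreviate $S=S_{k,\alpha}$, $I=I_{k,\alpha}$, $X=D^2u$ and $W=X|_{x^\perp}$. Let $T_j=\partial\sigma_{j+1}/\partial X$ be the Newton tensors, with $T_j(W)$ extended by zero in the radial direction. The linearization of $S$ is
\[
\T=r^\alpha\big(T_{k-1}(X)+(\kappa-1)T_{k-1}(W)\big).
\]
It is nonnegative if $u$ is admissible. It is divergence free by the Piola identity for $\det(sD^2u+D^2\psi)$, so $kS[u]=\dv(\T Du)$.

Let $\omega_n=|\mathbb S^{n-1}|$ and $c_0=\frac{\omega_n}k\binom{n-1}{k-1}$. A radial function is admissible if $r^{\nu+1}u'$ is nonnegative and nondecreasing. We have $\omega_nr^{n-1}S[u]=c_0\big((r^{\nu+1}u')^k\big)'$, so the fundamental solution of mass $M$ is
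\[
\Psi_M(r)=-\nu^{-1}(M/c_0)^{1/k}r^{-\nu}.
\]
For radial functions \eqref{main} reads
\begin{equation}\label{rad}
\Big(\omega_n\int_0^\infty r^{n+\gamma-1}|u|^pdr\Big)^{\frac1p}\le C_{\rm rad}\Big(c_0\int_0^\infty r^{k(\nu+1)}|u'|^{k+1}dr\Big)^{\frac1{k+1}},\qquad u(\infty)=0 .
\end{equation}
In the variable $r^{-\nu}$, this is Hardy's inequality if $p=k+1$ and Bliss's inequality \cite{Bliss} if $p>k+1$. Bliss's extremal is \eqref{U}. It is strictly admissible, and $S[U]$ is a positive multiple of $r^\gamma|U|^{p-1}$. Next, let $(k+1)\mu=k\nu+\epsilon$ and $u_\epsilon=-(1+r^2)^{-\mu/2}$. This function is admissible for small $\epsilon>0$, and
\begin{equation}\label{test}
I(u_\epsilon)\sim\frac{c_0\mu^{k+1}}\epsilon,\qquad \int r^\gamma|u_\epsilon|^p\sim\frac{(k+1)\omega_n}{p\epsilon}\qquad\text{as }\epsilon\to0 .
\end{equation}
For $p=k+1$ these functions approach Hardy's constant, which is the value in Theorem \ref{thm}(iii). Hence, for $p\ge k+1$, \eqref{rad} holds with the same constant $C_{\rm rad}$ whether or not $u$ is admissible.

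In the next two lemmas, $O$ is a smooth bounded open set with $0\notin\overline O$, and $\E(u)=\frac1k\int_O\T(Du,Du)$.

\begin{lemma}\label{var}
If $u\in C^\infty(\overline O)$ is locally constant on $\partial O$, then
\begin{equation}\label{first}
\E'(u)\phi=\frac{k+1}k\int_O\T(Du,D\phi)\qquad\text{for all }\phi\in C^\infty(\overline O).
\end{equation}
If moreover $u$ and $w\in C^\infty(\overline O)$ are admissible, $w=u$ on $\partial O$, and $f=S[w]$, then
\begin{equation}\label{convex}
(k+1)\int_O(-u)f-\E(u)\le(k+1)\int_O(-w)f-\E(w).
\end{equation}
\end{lemma}
\begin{proof}
Extend $S$ to nonsymmetric matrices by the determinant formula. The tensor $\T^{ij,ab}=\partial^2S/\partial X_{ij}\partial X_{ab}$ is divergence free, and skew in $(i,a)$ and in $(j,b)$. Integration by parts gives $\int\T^{ij,ab}u_iu_j\phi_{ab}=(k-1)\int\T(Du,D\phi)$. There is no boundary term, because $Du$ is normal to $\partial O$. This proves \eqref{first}. For $\phi=u-w$, the second derivative of $\E(w+s\phi)$ is $(k+1)\int\T(D\phi,D\phi)\ge0$ on $0\le s\le1$, which gives \eqref{convex}.
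\end{proof}

\begin{lemma}\label{solve}
Let $0<f\in C^\infty(\overline O)$, and let $\underline w\in C^\infty(\overline O)$ be admissible with $S[\underline w]\ge f$. Then there is a unique admissible $w\in C^\infty(\overline O)$ with $S[w]=f$ and $w=\underline w$ on $\partial O$.
\end{lemma}
\begin{proof}
By Collins and Picard \cite[Theorem 1.1]{CP}, the Dirichlet problem for the complex $k$-Hessian equation on a compact Hermitian manifold with boundary, with smooth positive right-hand side, has a unique smooth admissible solution whenever there is a smooth admissible subsolution with the same boundary values. Apply this on $\overline O+i(\R^n/\mathbb Z^n)$ with the K\"ahler form $i\partial\bar\partial\psi(x)$. By uniqueness, the solution depends only on $x$.
\end{proof}

Let $\mathcal F$ be the set of smooth $f$ on $\R^n\setminus\{0\}$ such that $0<f\le C e^{-c(\log r)^2}$ for some $C,c>0$. For $f\in\mathcal F$ and large $\Lambda$, let $w_\tau$ be the admissible solution of
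\[
S[w_\tau]=f\ \text{ in }A_\tau=\{|\nu\log r|<\tau\},\qquad w_\tau=-\Lambda\ \text{ on }\{r=e^{-\tau/\nu}\},\qquad w_\tau=0\ \text{ on }\{r=e^{\tau/\nu}\}.
\]
To get a subsolution, take the bounded radial solution of $S[w]=Ce^{-c(\log r)^2}$ and add $b-ar^{-\nu}$, with $a\ge0$ and $b$ chosen to match the boundary values. This is possible once $\Lambda$ exceeds the oscillation of that solution. A function $b'-a'r^{-\nu}$ is an upper barrier. Thus $-\Lambda\le w_\tau\le0$, and $0\le r\partial_rw_\tau\le C$ on the inner sphere. The flux $\frac1k\int\T(Dw_\tau,\hat x)$ through that sphere is therefore $O(e^{-k\tau})$. Consequently, as $\tau\to\infty$,
\begin{equation}\label{J}
J_\tau(f):=\frac1k\Big((k+1)\int_{A_\tau}|w_\tau|f-\E(w_\tau)\Big)=\int_{A_\tau}|w_\tau|f+o(1)=\E(w_\tau)+o(1).
\end{equation}
Put $J(f)=\limsup_{\tau\to\infty}J_\tau(f)$. Each statement about $J$ below holds for every sufficiently large fixed $\Lambda$.

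\begin{lemma}\label{dual}
For $u\in\Phi^{k,\alpha}_0(\Omega)$ and $f\in\mathcal F$, we have $(k+1)\int_\Omega|u|f\le I(u)+kJ(f)$.
\end{lemma}
\begin{proof}
Let $\Lambda>\sup|u|+1$. Take a smooth convex function $\chi$ equal to $\max(\cdot,-\Lambda)$ outside $[-\Lambda-1,-\Lambda+1]$. Fix a small $\delta>0$ with $0\notin\{u=-\delta\}$. On $\{u\le-\delta\}$ the functions $\chi(u-\epsilon r^{-\nu})$ are admissible and constant near $0$. They converge to $u$ in $C^2$ away from $0$, and their images under $S$ are bounded by the locally integrable function $Cr^{\alpha-2k}$. Add a small multiple of $r^2$, smooth the result away from $0$, subtract a regular value near $-2\delta$, and keep the set where the function is negative. By dominated convergence we may thus assume the following: $\Omega$ is smooth and bounded, $0\notin\partial\Omega$, and $u$ is smooth and strictly admissible on $\overline\Omega\setminus\{0\}$. If $0\in\Omega$, we may also assume that $u$ is radial near $0$, with values in $[-\Lambda,-\Lambda+1]$ there.

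For large $\tau$, solve $S[v]=f$ in $O=\Omega\cap A_\tau$ with $v=u$ on $\partial O$. If $0\notin\Omega$, a large multiple $Cu$ is a subsolution. Otherwise, take a regularized maximum of $Cu$ and the radial subsolution on $A_\tau$ that matches $u$ on the inner sphere. This is a subsolution since $S^{1/k}$ is concave. By comparison $w_\tau\le v$, and the inner flux of $v$ is nonnegative. So \eqref{convex} gives
\[
(k+1)\int_O|u|f-\E(u)\le(k+1)\int_O|v|f-\E(v)\le k\int_O|v|f\le k\int_{A_\tau}|w_\tau|f .
\]
Finally, $\E(u)\to I(u)$ as $\tau\to\infty$.
\end{proof}

For $p>1$ let $\|f\|_*=\|r^{-\gamma}f\|_{L^{p'}(\R^n;r^\gamma)}$. In this norm the cone $\mathcal F$ is dense among nonnegative functions. By Lemma \ref{dual} and duality, \eqref{main} holds with a constant $C$ as soon as
\begin{equation}\label{goal}
J(f)\le(C\|f\|_*)^{(k+1)/k}\qquad\text{for all }f\in\mathcal F .
\end{equation}

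\section{A Weighted Isoperimetric Inequality}
In this section $\alpha\ge0$. Put
\[
d=n-1,\qquad N=d+\alpha,\qquad m=\frac N{\nu+1}=\frac{kN}{N+1-k}.
\]
Since $2\le k\le d/2$, we have $d\ge4$ and $2<m\le d^2/(d+2)$. In particular,
\begin{equation}\label{m}
\frac{m-1}d<\frac{d-1}{d+2}.
\end{equation}
Define a norm $\|\cdot\|_x$ and a vector field $\A$ by
\[
r^\alpha\|P\|_x^{m+1}=c_1\int_{\mathbb S^{n-1}}|P\cdot\omega|^{m+1}|x\wedge\omega|^\alpha d\omega,\qquad \A(x,P)=\frac{r^\alpha}{m+1}\,\partial_P\|P\|_x^{m+1},
\]
where $c_1$ is chosen so that $\|\hat x\|_x=1$. The weight $|x\wedge\omega|$ does not change when $x$ moves in the direction $\omega$. Hence
\begin{equation}\label{divx}
\dv_x\A(x,P)=0\qquad\text{for each fixed }P .
\end{equation}

Write $\|P\|_x=F(P\cdot\hat x,|P^T|)$, where $P^T$ is the tangential part of $P$. Then $F$ is a uniformly convex $C^3$ norm on $\R^2$, even in each variable. The function $\varphi(s)=F(1,s)$ is smooth, because for $P\cdot x\ne0$ the two factors of the integrand have disjoint singular sets. For $s>0$ define
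\[
(c,z)=DF(1,s)=(\varphi-s\varphi',\varphi'),\qquad y=\frac{sz}\varphi\in(0,1),\qquad \ell=\frac z{sc},\qquad \eta=\frac{s\varphi''}{(1-y)z}>0 .
\]
With a dot denoting $s\,\partial_s$, we have
\begin{equation}\label{dots}
\dot z=\eta(1-y)z,\qquad\dot c=-\eta yc,\qquad\dot y=(1+\eta)y(1-y),\qquad\dot\ell=(\eta-1)\ell .
\end{equation}
In polar coordinates, \eqref{divx} reads $Nc=(d-1)z/s+mz(z-sc)/\varphi+(1+s^2)\varphi''$. Dividing by $c$, we get
\begin{equation}\label{rel}
N=(d-1+\eta)\ell+(m-\eta)y(\ell-1).
\end{equation}
As $s\to0$ we have $\eta\to1$ and $\ell\to N/d$. In terms of $L=\frac dN\ell$, \eqref{rel} becomes
\begin{equation}\label{Sigma}
(m-\eta)y\Big(L-\frac dN\Big)=\Sigma:=(d-1)(1-L)+1-\eta L .
\end{equation}

\begin{lemma}\label{bounds}
We have $L^3\le\eta\le1$, $\ \frac1{1+y}\le L\le1$, and $\ 0\le N-d\,\ell\le\frac{m-1}d\alpha y$.
\end{lemma}
\begin{proof}
If $\alpha=0$, then $F$ is Euclidean and $L=\eta=1$. Let $\alpha>0$. Near $s=0$ we have $L=1-as^2+O(s^4)$ and $\eta=1-2as^2+O(s^4)$, and \eqref{Sigma} gives $(d+2)a=(m-1)\alpha/d>0$. So $\ell>1$ and $L^3<\eta<1$ for small $s$.

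Suppose that one of these inequalities fails for the first time at some $s$. There $L<1$, by \eqref{dots}. If $\ell=1$, then \eqref{rel} gives $\eta=1+\alpha$, which is impossible. Differentiating \eqref{rel}, we find
\[
b\,\dot\eta=(1-\eta)L\big(d-1+\eta+(m-\eta)y\big)-(1+\eta)(1-y)\Sigma,\qquad b=(1-y)L+\frac dNy .
\]
If $\eta=1$, then $\dot\eta<0$, which is also impossible. If $\eta=L^3$, we use $(m-\eta)yL\ge\Sigma$ to get
\begin{align*}
\frac{b\,(\eta-L^3)^{\displaystyle\cdot}}{1-y}&\ge(1-\eta)L(d-1+4\eta)-2\eta\Sigma\\
&=L(1-L)\big[(d-1)(1+L-L^2)-2L^2+2L^3(1+L+L^2)\big]>0,
\end{align*}
again a contradiction. So the three inequalities hold for all $s>0$, and $L<1$.

Finally, \eqref{rel} and $\eta\le1$ give $N(1-L)=N-d\,\ell\le(m-1)y(\ell-1)$. The right side is at most $(m-1)y\alpha/d$, and also at most $NyL$.
\end{proof}

\begin{lemma}\label{sub}
If $w$ is admissible, then $\tr\big(\partial_P\A(x,P)D^2w\big)\ge0$ for every $P$. In particular $\dv\A(x,Dw)\ge0$ and, with $t=\log r$,
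\begin{equation}\label{linear}
w_{tt}+\nu w_t+\frac{\nu+1}d\Delta_{\mathbb S^{n-1}}w\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
The last two assertions follow from the first, by \eqref{divx} and by the choice $P=\hat x$. For the first, we may assume $P\cdot\hat x=1$ and $|P^T|=s>0$. The matrix $M=\partial_P\A/(r^\alpha\varphi^mc)$ equals $\ell I$ on $\{x,P\}^\perp$. In the basis $\hat x$, $P^T/s$, its remaining $2\times2$ block has diagonal entries $m(1-y)+\eta y$ and $(my+\eta(1-y))\ell$, and determinant $m\eta\ell$. Hence $g^{1/2}Mg^{1/2}$ has positive eigenvalues $\mu_1,\mu_2,\ell,\dots,\ell$. Using \eqref{rel} and $(n-k)\kappa m=kN$, we obtain
\begin{equation}\label{mu}
\mu_1\mu_2=\frac{kN\eta\ell}{n-k},\qquad(n-k)(\mu_1+\mu_2)=nN-(n-k)(d-1)\ell-\alpha(m-\eta)y .
\end{equation}
The cone $\Gamma_k$ is convex and orthogonally invariant. It therefore suffices to show that
\[
Q:=\mu_1\lambda_1+\mu_2\lambda_2+(n-2)\ell\lambda_3\ge0\qquad\text{for }(\lambda_1,\lambda_2,\lambda_3,\dots,\lambda_3)\in\Gamma_k .
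\]
For such a vector, the numbers $\lambda_i+\frac{n-k}{k-1}\lambda_3$, $i=1,2$, are positive, and $\sigma_k>0$ says that their product exceeds $\frac{(n-k)d}{k(k-1)^2}\lambda_3^2$. Also $\lambda_3>0$ if $k\ge3$.

If $k=2$ and $\lambda_3\le0$, then $Q\ge0$, because $\eta\ge1/8$ gives $\mu_1+\mu_2\ge2\sqrt{\mu_1\mu_2}\ge\ell$. If $\lambda_3>0$, the arithmetic-geometric mean inequality, \eqref{mu} and \eqref{Sigma} give
\begin{align*}
\frac{(k-1)Q}{N\lambda_3}&\ge2\sqrt{\eta L}+(d-1)L+\frac\alpha N(m-\eta)y-n\\
&=(1-L)(m-\eta)y-\big(1-\sqrt{\eta L}\big)^2 .
\end{align*}
By Lemma \ref{bounds}, $(m-\eta)y\ge\Sigma\ge d(1-L)$ and $0\le1-\sqrt{\eta L}\le1-L^2\le2(1-L)$. Since $d\ge4$, we conclude that $Q\ge0$.
\end{proof}

For a set $E$ of locally finite perimeter in $\R^n\setminus\{0\}$, with outer normal $\mathbf n$, put
\[
\Vol(E)=\int_Er^\alpha dx,\qquad\Per(E)=\int_{\partial^*E}r^\alpha\|\mathbf n\|_x\,d\mathcal H^{n-1}.
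\]

\begin{thm}\label{iso}
If $\Vol(E)=\Vol(B_R)$, then $\Per(E)\ge\Per(B_R)=\omega_nR^N$.
\end{thm}
\begin{proof}
For $\alpha=0$ this is the classical isoperimetric inequality, so let $\alpha>0$. Put $\vartheta=N/(N+1)$ and $\mathcal I=\inf\Per/\Vol^\vartheta$.

\medskip\noindent\textbf{Step 1. A symmetric minimizer.}
The divergence theorem for $r^\alpha\hat x$ gives $N\int_Er^{\alpha-1}\le\Per(E)$. Apply the $BV$ embedding on each dyadic annulus $O_j$, which is allowed since $\vartheta\ge(n-1)/n$, and sum. This gives $\sum_j\Vol(E\cap O_j)^\vartheta\le C\Per(E)$. Hence $\mathcal I>0$ and
\[
\Vol(E)\le C\,\Per(E)\sup_j\Vol(E\cap O_j)^{1-\vartheta}.
\]
After dilations, a minimizing sequence of volume one therefore subconverges locally to a set $E$ of volume $v>0$. Cutting along large spheres yields
\[
\mathcal I\ge\Per(E)+\mathcal I(1-v)^\vartheta\ge\mathcal I\big(v^\vartheta+(1-v)^\vartheta\big).
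\]
So $v=1$ and $E$ is a minimizer. For $v(R)=\Vol(E\setminus B_R)$, cutting $E$ itself gives $\mathcal I(v^\vartheta+(1-v)^\vartheta)\le\mathcal I+2|v'|$. Thus $|v'|\ge v^\vartheta/C$ when $v$ is small, and $E$ is bounded.

The integrand of $\Per$ is invariant under reflections in hyperplanes through $0$. So $\Per$ does not increase under the corresponding polarizations, nor under spherical cap symmetrization, which is a limit of them \cite{SW}. We may therefore assume that $E$ meets every centered sphere in a cap around the positive $x_1$-axis.

Let $t=\log r$, and let $\theta$ be the angle with that axis. In the strip $\R\times(0,\pi)$, the set $E$ minimizes $\int e^{Nt}\sin^{d-1}\theta\,F(\mathbf n_t,\mathbf n_\theta)$ at fixed weighted area. Almost minimizers of elliptic integrands in the plane have no singular points \cite{SSA,Bom}. So the boundary of $E$ in the strip consists of properly embedded $C^2$ curves, and $\mathbf n_\theta\ge0$ on them.

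\medskip\noindent\textbf{Step 2. The equation of a boundary curve.}
Along such a curve let $(c,z)=DF(\mathbf n_t,\mathbf n_\theta)$, so that $z\ge0$. We evaluate $y,\ell,\eta$ at $s=\mathbf n_\theta/|\mathbf n_t|$. The Euler equation is
\[
H+Nc=\lambda e^t,\qquad\lambda>0 .
\]
Here $H=c'+(d-1)z\cot\theta$ where the curve is a graph over $t$, and $H=\partial_\theta z+(d-1)z\cot\theta$ where it is a graph over $\theta$. At a zero of $z$, which is a minimum, we have $H=0$. Hence $c=1$ and $\lambda e^t=N$ there, and by ODE uniqueness the curve is the line $t=\log(N/\lambda)$. If every curve is of this kind, then $E$ is a centered ball and we are done.

Otherwise some curve is a graph $\theta=\Theta(t)$, $t_-<t<t_+<\infty$, on which $z>0$, and $\sin\Theta\to0$ at each finite end. Put
\[
h=z\cot\Theta,\qquad\delta=c'-h=H-d\,h,\qquad\rho=\sin^d\Theta .
\]
We have $z'=\Theta'c'$ and $-z\Theta'=c\ell$. Hence $h'=\delta\,\Theta'\cot\Theta+c\ell$ and $H'=H+Nc-Nc'$. It follows that
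\begin{equation}\label{ode}
\frac{(\rho\delta)'}\rho=-(N-1)\delta-\alpha h+c(N-d\,\ell)=-\frac{(d-1)N}d\delta-\frac\alpha dH+c(N-d\,\ell).
\end{equation}
Since $H$ is bounded, $|\rho\delta|\le C\sin^{d-1}\Theta$.

\medskip\noindent\textbf{Step 3. We have $c>0$ near $t_+$.}
By \eqref{ode}, $|\rho\delta|(t)\le C(t_+-t)\max_{[t,t_+)}\rho$ for $t$ near $t_+$. Suppose that this maximum is attained at an interior point $t_1$. Then $|\delta(t_1)|\le C$. But $\Theta'(t_1)=0$, so $z(t_1)=F(0,1)$ and $|\delta(t_1)|=|H-d\,z\cot\Theta|$ is large, a contradiction. So $\rho$ decreases near $t_+$, and $\delta\to0$. In particular $z\to0$. If $\Theta\to\pi$, then $c\le0$ and $h\le0$, so $\delta\ge\lambda e^t$, which is impossible. Thus $\Theta$ decreases to $0$ and $c\to1$.

\medskip\noindent\textbf{Step 4. A monotone quantity.}
For $0\le c<1$, regard $z$ as a function of $c$ and put
\[
\zeta(c)=\alpha z(c)^{-d}\int_c^1z(\tilde c)^d\,d\tilde c .
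\]
Since $\dot c=-s\dot z$, we have $0<\zeta\le\alpha sz/(d+1)$. We claim that
\begin{equation}\label{zeta}
\zeta\ge\frac{\alpha}{d+2}\,cy .
\end{equation}
Indeed, \eqref{dots} gives $(z^d\zeta)^{\displaystyle\cdot}=\alpha\eta\,z^dcy$ and
\[
(z^dcy)^{\displaystyle\cdot}=z^dcy\big[(d+2)\eta-(d+3)\eta y+(1-\eta)(1-y)\big].
\]
By Lemma \ref{bounds}, $(\eta^{-1}-1)(1-y)\le((1+y)^3-1)(1-y)\le3y$. So the bracket is at most $(d+2)\eta$, and integration from $s=0$ proves \eqref{zeta}.

Where $c>0$, let $Y=\rho(\delta-\zeta(c))$. From \eqref{ode}, $c'=h+\delta$ and $\partial_c\zeta=-\alpha+d\,\zeta/(sz)$, the terms containing $h$ cancel, and we obtain
\[
Y'=-aY-\rho\big[a\zeta-c(N-d\,\ell)\big],\qquad a=d-1+\frac{d\,\zeta}{sz}\in[d-1,N-1].
\]
The bracket is positive by \eqref{zeta}, \eqref{m} and Lemma \ref{bounds}. Also $Y\to0$ at $t_+$. So, as $t$ decreases from $t_+$, we have $Y>0$ and $Y'\le-(d-1)Y$ as long as $c>0$. This cannot continue down to $t_-$, because $Y\le C\sin^{d-1}\Theta$ is bounded, and tends to $0$ if $t_-$ is finite.

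We therefore reach a point $t_0$ where $c=0$ and $\delta>\zeta(0)>0$. As long as $c\le0$ and $\delta>0$, we have $H>0$ and $c'=(H+(d-1)\delta)/d>0$, and \eqref{ode} gives $(\rho\delta)'\le-(d-1)\rho\delta$. So both conditions persist on $(t_-,t_0]$. This contradicts $\rho\delta\le C\sin^{d-1}\Theta$ in the same way.
\end{proof}

\section{The Case $\alpha\ge0$ and $\gamma\le\alpha$}
We keep the notation of Section 3.

\begin{lemma}\label{weak}
Let $\alpha\ge0$, $f\in\mathcal F$ and $M=\int f$. Every sequence $\tau\to\infty$ has a subsequence along which $w_\tau$ converges almost everywhere to a function $w$ such that
\begin{equation}\label{weaktype}
\int_{\{w<\Psi_M(R)\}}r^\gamma dx\le\int_{B_R}r^\gamma dx\qquad\text{for all }R>0,\ -n<\gamma\le\alpha .
\end{equation}
\end{lemma}
\begin{proof}
The $w_\tau$ are uniformly bounded and satisfy \eqref{linear}. So they are bounded in $H^1_{\rm loc}(\R^n\setminus\{0\})$, and a subsequence converges. Let a bar denote the spherical mean. By \eqref{linear}, $r^{\nu+1}\overline w_\tau'$ is nondecreasing. On the outer sphere, Jensen's inequality bounds $c_0(r^{\nu+1}\overline w_\tau')^k$ by the flux of $w_\tau$, which is at most $M+o(1)$. Hence $\overline w\ge\Psi_M$.

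Let $v$ be the average of $w$ over dilations and rotations, against a smooth probability density supported near the identity. The same averages of $w_\tau$ are admissible and converge to $v$ in $C^2_{\rm loc}$. So $v$ is smooth and admissible in $\R^n\setminus\{0\}$. Moreover $r^j|D^jv|\le C_j\min(1,r^{-\nu})$ and $\overline v\ge\Psi_{M'}$, where $M'\to M$ as the support shrinks.

On $\R\times\mathbb S^{n-1}$, the function $V=r^\nu v$ is bounded together with all its derivatives, and
\[
V_{tt}-\nu V_t+\frac{\nu+1}d\Delta_{\mathbb S^{n-1}}V\ge0 .
\]
The left side has finite integral. Hence the limits of translates of $V$ as $t\to\infty$ are bounded solutions of the corresponding equation. By separation of variables they are constants. Therefore
\[
\limsup_{R\to\infty}\int_{\partial B_R}\A(x,Dv)\cdot\hat x\le\omega_n(M'/c_0)^{m/k}.
\]
The flux of $\A(x,Dv)$ through $\partial B_\epsilon$ is $O(\epsilon^{m\nu})$. Integrating $\dv\A(x,Dv)\ge0$ over $\{v>s\}$, we get for almost every $s<0$
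\[
\int_{\{v=s\}}r^\alpha\frac{\|Dv\|_x^{m+1}}{|Dv|}\le\omega_n(M'/c_0)^{m/k}.
\]
We now use Talenti's level set argument \cite{Tal}. Define $R(s)$ by $\Vol(\{v<s\})=\Vol(B_{R(s)})$. Theorem \ref{iso}, H\"older's inequality and the coarea formula give, wherever $R>0$,
\[
(\omega_nR^N)^{m+1}\le\omega_n(M'/c_0)^{m/k}\,(\omega_nR^NR')^m .
\]
This says that $\frac d{ds}\Psi_{M'}(R(s))\ge1$. Integrating from $s$ to $0$ gives $\Psi_{M'}(R(s))\le s$. Letting $v\to w$ proves \eqref{weaktype} for $\gamma=\alpha$. The case $\gamma<\alpha$ follows, since $r^{\gamma-\alpha}$ is decreasing.
\end{proof}

\begin{thm}\label{sharp}
If $\alpha\ge0$ and $\alpha-2k\le\gamma\le\alpha$, then \eqref{goal} holds with $C=C_{\rm rad}(\alpha,\gamma)$.
\end{thm}
\begin{proof}
Let $M_0=\int f$. Define $f^*$ so that $r^{-\gamma}f^*$ is the radially decreasing rearrangement of $r^{-\gamma}f$ with respect to $r^\gamma dx$. Define $R(M)$ by $\int_{B_{R(M)}}f^*=M$. We remove the mass of $f$ in small portions, each time from a place where the potential is small.

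Let $h\in\mathcal F$ satisfy $h\le f$ and $\int h=M>3\epsilon$. Apply Lemma \ref{weak} to $h$, along a sequence for which $J_\tau(h)\to J(h)$. By \eqref{weaktype}, the integral of $h$ over $\{w<\Psi_M(R(M-3\epsilon))\}$ is at most $M-3\epsilon$. So the complement of this set carries mass at least $3\epsilon$. Approximating a multiple of its indicator function, we find a smooth $\chi$ with $0\le\chi\le\frac12$ and
\[
\int\chi h=\epsilon,\qquad\int|w|\chi h\le\epsilon\big(|\Psi_M(R(M-3\epsilon))|+\epsilon\big).
\]
By \eqref{convex}, $J_\tau((1-\chi)h)\ge J_\tau(h)-\frac{k+1}k\int|w_\tau|\chi h$. Hence
\[
J(h)\le J((1-\chi)h)+\frac{k+1}k\,\epsilon\big(|\Psi_M(R(M-3\epsilon))|+\epsilon\big).
\]
Start with $h=f$ and repeat until the mass drops below a fixed $\delta>0$; at that point $J(h)\le\Lambda\delta$. Letting $\epsilon\to0$ and then $\delta\to0$, we obtain
\[
J(f)\le J^*:=\frac{k+1}k\int_0^{M_0}|\Psi_M(R(M))|\,dM .
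\]
Let $w^*$ be the increasing radial function with $c_0(r^{\nu+1}\partial_rw^*)^k=\int_{B_r}f^*$ and $w^*(\infty)=0$. Integration by parts gives
\[
J^*=c_0\int_0^\infty r^{k(\nu+1)}(\partial_rw^*)^{k+1}dr=\int|w^*|f^*,
\]
and this is finite because $f^*\le Cr^\gamma$. By H\"older's inequality and \eqref{rad}, we conclude that $J^*\le C_{\rm rad}(J^*)^{1/(k+1)}\|f\|_*$.
\end{proof}

\section{The General Case}
Now let $\alpha>2k-n$ be arbitrary. For a smooth function $w$, with $X=D^2w$, put
\[
B=\frac{x\cdot Dw}{r^2},\qquad\xi=Dw-Bx,\qquad G=r^\alpha T_{k-1}(W)(\xi,\xi).
\]
We write $T_j=T_j(X)$. We also use the second order Newton tensors
\[
K_j(a,b;a',b')=\partial_s\partial_{s'}\,\sigma_{j+2}(X+s\,a\otimes a'+s'\,b\otimes b').
\]
If $X$ is diagonal with eigenvalues $\lambda$, this equals $\sum_{i<l}\sigma_j(\lambda|il)(a\wedge b)_{il}(a'\wedge b')_{il}$. The tensor $K_j$ is divergence free in each slot, and $K_j(\hat x,\cdot\,;\hat x,\cdot)=T_j(W)$. The diagonal formula gives
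\begin{equation}\label{K}
\begin{gathered}
\sum_iK_j(e_i,\cdot\,;e_i,\cdot)=(n-1-j)T_j,\qquad\sum_iK_j(e_i,\cdot\,;Xe_i,\cdot)=(j+1)T_{j+1},\\
K_j(Xa,b;a',b')=(a\cdot a')T_{j+1}(b,b')-(a\cdot b')T_{j+1}(b,a')-K_{j+1}(a,b;a',b').
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
The field $\Pi=(x\cdot Dw)\,\T Dw-\frac\kappa kr^\alpha K_{k-1}(\cdot,Dw;x,Dw)$ satisfies
\begin{equation}\label{poh}
\dv\Pi=(k+1)(x\cdot Dw)S[w]-\nu\,\T(Dw,Dw).
\end{equation}
If $w$ is constant on each boundary sphere of $A_\tau$, then
\begin{equation}\label{null}
(n+1)\int_{A_\tau}\T(Dw,\xi)=\int_{A_\tau}\Big(\frac{k+1}2|\xi|^2\tr\T+(k+1)\T(\xi,\xi)-G\Big).
\end{equation}
If $w$ is admissible, then
\begin{equation}\label{G}
|G|\le\frac{\sqrt k}{2\min(1,\kappa)}\,|\xi|^2\tr\T .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y_j=K_j(\cdot,Dw;x,Dw)$ and $Z_j=K_j(\cdot,x;Dw,x)=r^2T_j(W)\xi$. By \eqref{K}, we have $T_j(W)(\xi,Xx)=-T_{j+1}(x,\xi)$ and
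\begin{align*}
\dv Y_j&=(n-1-j)T_j(Dw,Dw)-(j+1)T_{j+1}(Dw,x),\\
\dv Z_j&=(j+1)T_{j+1}(x,x)-(n-1-j)T_j(x,Dw).
\end{align*}
Together with $T_{k-1}X=\sigma_kI-T_k$, this yields
\begin{align*}
\dv\big((x\cdot Dw)\T Dw\big)&=(k+1)(x\cdot Dw)S[w]+\T(Dw,Dw)-\kappa r^\alpha T_k(Dw,x),\\
\dv(r^\alpha Y_{k-1})&=(n-k)\T(Dw,Dw)-kr^\alpha T_k(Dw,x).
\end{align*}
Since $\kappa(n-k)=k(\nu+1)$, \eqref{poh} follows.

The tensor $\T'=r^\alpha\big((n-k+1)T_{k-2}+\alpha T_{k-2}(W)\big)$ is a multiple of the linearization of $S_{k-1,\alpha}$, and $\dv(\T'Dw)=(k-1)\tr\T$. As $\frac12D|\xi|^2=X\xi-B\xi$, we get
\[
\tfrac12\dv\big(|\xi|^2\T'Dw\big)=\tfrac{k+1}2|\xi|^2\tr\T-(n-k+1)r^\alpha T_{k-1}(Dw,\xi)-\alpha G-B\,\T'(Dw,\xi).
\]
Next let $V=K_{k-2}(\cdot,\xi;x,\xi)=Y_{k-2}+BZ_{k-2}$ and $G'=T_{k-2}(W)(\xi,\xi)$. From $r^2DB=Xx+\xi-Bx$ we find
\begin{gather*}
\dv V=(n-k+1)T_{k-2}(Dw,\xi)-kT_{k-1}(x,\xi)+G',\\
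V\cdot x=r^2G',\qquad V\cdot DB=T_{k-1}(\xi,\xi)-r^{-\alpha}G-BG' .
\end{gather*}
Therefore
\[
\dv(r^\alpha BV)=B\,\T'(Dw,\xi)-kr^\alpha T_{k-1}(Dw,\xi)+(k+1)r^\alpha T_{k-1}(\xi,\xi)-G .
\]
Add the two divergences, and use $r^\alpha T_{k-1}(a,\xi)=\T(a,\xi)-\frac\alpha{n-k}G$ for $a=Dw$ and $a=\xi$. Both fields vanish on $\partial A_\tau$, where $\xi=0$. This proves \eqref{null}.

For \eqref{G} we use an inequality of Lin and Trudinger \cite{LT}, whose proof we recall. Let $\lambda\in\overline\Gamma_k$ be the eigenvalues of $\tilde X=g^{-1/2}Xg^{-1/2}$, and write $\sigma_j'=\sigma_j(\lambda|il)$. By Newton's inequality,
\[
\sigma_{k-1}(\lambda|i)\,\sigma_{k-1}(\lambda|l)=(\sigma'_{k-1})^2+\sigma'_{k-2}(\sigma_k-\sigma_k')\ge\tfrac1k(\sigma'_{k-1})^2 .
\]
So $|\sigma_{k-1}(\lambda|il)|\le\frac{\sqrt k}2\tr T_{k-1}(\tilde X)$. Since $\tilde X|_{x^\perp}=W$, the diagonal formula for $K_{k-1}$ at $\tilde X$ shows that $G$ is $r^\alpha|\xi|^2$ times a convex combination of the numbers $\sigma_{k-1}(\lambda|il)$. Finally, $\T=\kappa r^\alpha g^{-1/2}T_{k-1}(\tilde X)g^{-1/2}$, so $\tr\T\ge\min(1,\kappa)\,r^\alpha\tr T_{k-1}(\tilde X)$.
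\end{proof}

\begin{thm}\label{general}
Let $k+1\le p\le k^\star$. Then \eqref{goal} holds with a finite constant for every $\alpha>2k-n$, and with $C=C_{\rm rad}(\alpha,\gamma)$ if $\alpha\le0$.
\end{thm}
\begin{proof}
Fix $p$, and let $\alpha$ vary in a compact interval containing $0$, with $\gamma$ determined by \eqref{main}. The map $\pi_\alpha(x)=r^\nu\hat x$ sends $A_\tau$ onto an annulus independent of $\alpha$. Embed the given $f$ in the family $f_\alpha\in\mathcal F$ for which the image of $f_\alpha dx$ under $\pi_\alpha$ is independent of $\alpha$. By a change of variables, $\nu^{-1/p}\|f_\alpha\|_*$ and $\nu^{1/p+k/(k+1)}C_{\rm rad}$ are constant. Hence
\begin{equation}\label{const}
\nu\,(C_{\rm rad}\|f_\alpha\|_*)^{(k+1)/k}\quad\text{is independent of }\alpha .
\end{equation}
Theorem \ref{sharp} applies at $\alpha=0$. It remains to control the variation of $\nu J_\tau(f_\alpha)$.

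\medskip\noindent\textbf{Step 1. The derivative in $\alpha$.}
Write $w=w_\tau$. By the implicit function theorem, $w\circ\pi_\alpha^{-1}$ depends smoothly on $\alpha$. It is a critical point of the functional in \eqref{J}, so we may keep it fixed when we differentiate $J_\tau$. Then $\int|w|f_\alpha$ is constant, $w$ varies with velocity $\frac{\log r}{k\nu}\,x\cdot Dw$, and $\partial A_\tau$ moves with velocity $-\frac{\log r}{k\nu}\,x$. The explicit dependence of $\T$ on $\alpha$ contributes $\T(Dw,Dw)\log r+\frac G{n-k}$ to the integrand of $k\E$. On $\partial A_\tau$ we have $\Pi\cdot\mathbf n=\T(Dw,Dw)\,x\cdot\mathbf n$. So \eqref{first} and \eqref{poh} give
\begin{align*}
-k^2\nu\,\partial_\alpha J_\tau&=-\int_{A_\tau}\log r\,\dv\Pi+\int_{\partial A_\tau}\log r\ \Pi\cdot\mathbf n+\frac\nu{n-k}\int_{A_\tau}G\\
&=\int_{A_\tau}\Big(\frac{\Pi\cdot x}{r^2}+\frac{\nu G}{n-k}\Big)=k\E(w)-\int_{A_\tau}\Big(\T(Dw,\xi)+\frac G{n-k}\Big).
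\end{align*}
Now use $\partial_\alpha\nu=1/k$, \eqref{J} and \eqref{null}. We obtain
\begin{equation}\label{deriv}
k^2\partial_\alpha(\nu J_\tau)=\frac{k+1}{n+1}\int_{A_\tau}\Big(\frac12|\xi|^2\tr\T+\T(\xi,\xi)+\frac G{n-k}\Big)+o(1),
\end{equation}
uniformly in $\alpha$ as $\tau\to\infty$.

\medskip\noindent\textbf{Step 2. The case $\alpha\le0$.}
Since $(n-k)\min(1,\kappa)>k$, the integrand in \eqref{deriv} is nonnegative by \eqref{G}. So $\nu J(f_\alpha)$ is nondecreasing in $\alpha$. By \eqref{const}, the estimate \eqref{goal} with $C=C_{\rm rad}$ passes from $\alpha=0$ to $\alpha<0$.

\medskip\noindent\textbf{Step 3. The case $\alpha\ge0$.}
Here $\kappa\ge1$. Let $Q=\int|\xi|^2\tr\T$. By \eqref{null}, \eqref{G} and the Cauchy-Schwarz inequality,
\[
\tfrac12Q\le(n+1)\int\T(Dw,\xi)\le(n+1)\big(k\E(w)Q\big)^{1/2}.
\]
So $Q\le C(n,k)\E(w)$, and \eqref{deriv} gives $\partial_\alpha(\nu J_\tau)\le C(n,k)J_\tau+o(1)$. Gronwall's inequality and \eqref{const} yield \eqref{goal} with a constant independent of $f$ and $\Lambda$.
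\end{proof}

\section{Symmetry Breaking and Necessity Results}
\begin{lemma}\label{break}
If $\gamma>\alpha$, then $C(\alpha,\gamma)>C_{\rm rad}(\alpha,\gamma)$.
\end{lemma}
\begin{proof}
As in \cite{CW,FS}, we perturb $U$ by a first spherical harmonic. Let $\phi=\partial_1U=U'x_1/r$, and let $\chi$ be a radial cutoff with compact support in $\R^n\setminus\{0\}$. For small $\epsilon$, the function $U+\epsilon\chi\phi$ belongs to $\Phi_0^{k,\alpha}(\R^n)$. Both sides of \eqref{main} have zero first variation, since $\phi$ is odd. By the second order expansion, it suffices to make
\[
Q=\int\T\big(D(\chi\phi),D(\chi\phi)\big)-(p-1)\int\frac{S[U]}{|U|}\chi^2\phi^2
\]
negative.

Differentiate the equation $S[U]=\text{const}\cdot r^\gamma|U|^{p-1}$ in $x_1$. Since $x$ is an eigenvector of $D^2U$, rotating the hyperplane $x^\perp$ does not change $\sigma_k(D^2U|_{x^\perp})$ to first order. Hence
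\[
\dv(\T D\phi)+(p-1)\frac{S[U]}{|U|}\phi=(\gamma-\alpha)\frac{x_1}{r^2}S[U].
\]
Multiplying by $\chi^2\phi$ and integrating, we get
\[
Q=-(\gamma-\alpha)\int\chi^2S[U]\,U'\frac{x_1^2}{r^3}+\int\phi^2\,\T(D\chi,D\chi).
\]
Cutting off on a dyadic annulus of radius $R$ contributes $O(R^{k\nu+k-1}U'(R)^{k+1})$ to the last integral. This tends to $0$ both as $R\to0$ and as $R\to\infty$. So $Q<0$ for a suitable $\chi$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm}.}
If $k+1\le p\le k^\star$, then $C(\alpha,\gamma)<\infty$ by Theorem \ref{general} and Lemma \ref{dual}. If $p<k+1$, then \eqref{main} fails by \eqref{test}. For $u=|x-e_1|^2-\epsilon^2$ on $B_\epsilon(e_1)$, the two sides of \eqref{main} are of order $\epsilon^{2+n/p}$ and $\epsilon^{(n+2)/(k+1)}$. So the inequality also fails if $p>k^\star$. This proves (i).

In the range of (i), the equality $C=C_{\rm rad}$ follows from Theorem \ref{sharp} when $\alpha\ge0$ and $\gamma\le\alpha$. It follows from Theorem \ref{general} when $\alpha\le0$, in which case $\gamma\le\alpha$ automatically. It fails for $\gamma>\alpha$ by Lemma \ref{break}. This proves (ii). Part (iii) follows from (ii) and the discussion of \eqref{rad}. \hfill$\square$

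\end{document}
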